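\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\St}{\operatorname{St}}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\par\noindent{\em Proof.}}{\hfill$\Box$\par\medskip}


\begin{document}

\title{\sc\Large Admissible contact Lax pairs\\ and algebraic space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the contact Lax pairs whose compatibility condition is a determined multicomponent (3+1)-dimensional dispersionless system with irreducible characteristic determinant. They come from families of algebraic space curves, and every genus occurs.
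Without the irreducibility assumption we prove that a nonplanar spectral curve is always algebraic, and that a curve of degree $d$ and genus $q$ requires at least $d+3q+1\ge 4q+4$ dependent variables. This bound is sharp.
\end{abstract}

\section{Introduction}\label{intro}

Only a few systematic constructions of integrable systems in four independent variables are known. One of them, due to Sergyeyev \cite{s18}, produces dispersionless systems from Lax pairs built on contact vector fields. It gave two infinite families, polynomial and rational in the spectral parameter, and more examples followed in \cite{bs,pc,srat,salg,s25}. We show below that the whole construction is governed by algebraic curves in $\PP^3$, and that it goes far beyond the known examples.

Let $x,y,z,t$ be the independent variables and $\bu=(u_1,\dots,u_N)^{\mathrm T}$ the dependent ones. Two {\em Lax functions} $f(p,\bu)$ and $g(p,\bu)$ define the nonlinear {\em contact Lax pair}
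\begin{equation}\label{lax}
\psi_y=\psi_z f(\psi_x/\psi_z,\bu),\qquad \psi_t=\psi_z g(\psi_x/\psi_z,\bu).
\end{equation}
By \cite[Theorem 1]{s18}, both (\ref{lax}) and its linear counterpart are compatible exactly when
\begin{equation}\label{zcr}
f_t-g_y+f_pg_x-g_pf_x+\hat f g_z-\hat g f_z=0,\qquad\mbox{where}\quad \hat h:=h-ph_p .
\end{equation}
As in \cite{s18}, integrability will mean the existence of such a Lax pair.

All functions are holomorphic; real-analytic pairs are covered by complexification. All statements concern a small neighbourhood of a general value of $\bu$. Derivatives with respect to $\bu$ are taken at fixed $p$, and $h_v$ is the derivative along $v\in\CC^N$.

For a covector $\xi=(\xi_x,\xi_y,\xi_z,\xi_t)$ put
\begin{equation}\label{symb}
\sigma(\xi,v)=(\xi_t-g_p\xi_x-\hat g\xi_z)f_v-(\xi_y-f_p\xi_x-\hat f\xi_z)g_v .
\end{equation}
Then (\ref{zcr}) reads $\sigma(dx,\bu_x)+\sigma(dy,\bu_y)+\sigma(dz,\bu_z)+\sigma(dt,\bu_t)=0$. Let $V$ be the space of functions of $p$ spanned, for fixed $\bu$, by all $\sigma(\xi,v)$. Since (\ref{zcr}) must hold for all $p$, it amounts to $\dim V$ quasilinear first-order equations for $\bu$.

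Following \cite{s18}, we call $(f,g)$ {\em admissible} if this system is normal, that is, consists of $N$ equations and has a noncharacteristic direction. Equivalently, $\sigma(\xi,\cdot):\CC^N\to V$ is bijective for some $\xi$. The {\em characteristic determinant} $\Delta(\xi)=\det\sigma(\xi,\cdot)$ is then a nonzero form of degree $N$.

The Lax pair (\ref{lax}) says that $d\psi$ lies on the cone over the {\em spectral curve}
\[
\Gamma_{\bu}:\quad p\mapsto(\xi_x:\xi_y:\xi_z:\xi_t)=(p:f:1:g)\in\PP^3 .
\]
The two brackets in (\ref{symb}) are the equations of its tangent line at $p$. If $\xi$ lies on this line, all the functions $\sigma(\xi,v)$ vanish at $p$, and for general $p$ they cannot span $V$. Hence
\begin{equation}\label{key}
\mbox{$\Delta$ vanishes on every tangent line of $\Gamma_{\bu}$.}
\end{equation}

We call $(f,g)$ {\em nondegenerate} if $\Gamma_{\bu}$ does not lie in a plane, i.e., if $1,p,f,g$ are linearly independent functions of $p$. Two pairs are {\em equivalent} if they are related by a linear change of independent variables, a change of dependent variables, and analytic continuation in $p$.

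The description of admissible pairs was left open in \cite[Section 2]{s18}, together with the question of which pairs admissible in (2+1) dimensions remain so in (3+1) dimensions. The survey \cite[Section 3]{s25} asks in addition whether $f$ and $g$ can be transcendental in $p$, and whether $N=2$ or $N=3$ is possible. In all nondegenerate admissible examples known to us the spectral curve is rational. This includes the pair from \cite{salg}, whose only irrationality is the square root of a quadratic polynomial.

Our first result applies to all nondegenerate admissible pairs.

\begin{thm}\label{t1}
Let $(f,g)$ be a nondegenerate admissible pair. Then $f$ and $g$ are algebraic in $p$. If the spectral curve has degree $d$ and geometric genus $q$, then
\[
d\ge q+3\qquad\mbox{and}\qquad N\ge d+3q+1\ge 4q+4 .
\]
For all integers $q\ge0$ and $d\ge q+3$ there is such a pair with $N=d+3q+1$.
\end{thm}

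The second result is a classification. It refers to {\em Hurwitz pairs}, which are constructed in Section~\ref{mr} from a branched covering of the sphere and finitely many constants.

\begin{thm}\label{t2}
For $N\ge2$ the following conditions on $(f,g)$ are equivalent:
\begin{enumerate}
\item[(i)] the pair is admissible and its characteristic determinant is irreducible;
\item[(ii)] the pair is admissible and nondegenerate, and $N$ equals the degree of the surface swept out by the tangent lines of the spectral curve;
\item[(iii)] the pair is equivalent to a Hurwitz pair.
\end{enumerate}
\end{thm}

Theorem~\ref{t1} settles both questions of \cite{s25} for admissible pairs. Transcendental Lax functions and $N\le3$ are possible only if the spectral curve is planar, and then they do occur, see Example~3. Theorem~\ref{t2} solves both problems of \cite{s18} when the characteristic determinant is irreducible, see also Corollary~\ref{surv}.

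We do not list the pairs with reducible $\Delta$. No list with finitely many parameters for each $N$ can exist: by Proposition~\ref{flex} these pairs depend on arbitrary functions, and every system of four or more conservation laws in (1+1) dimensions occurs among their reductions.

Several of the ideas used here have precedents. Observation (\ref{key}) is an instance of the principle that dispersionless Lax pairs are characteristic, cf.\ \cite{ck}. Fields of twisted cubics are the $GL(2)$-structures of Bryant \cite{br}. Integrable systems describing the torsion-free ones were found by Ferapontov and Kruglikov \cite{fk}, who let the curve pass through the coordinate points, and by Kry\'nski and Mettler \cite{km}. Both papers identify the characteristic variety with the tangential variety of the curve. A related algebraic restriction on cone structures of constant projective type appears in \cite[Remark 1]{frk}. Branch points as field variables come from Whitham theory, cf.\ e.g.\ \cite{kk,kr}, and our use of eigenvectors is borrowed from the theory of determinantal representations \cite{vi}.

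Section~\ref{mr} constructs the new systems. Theorem~\ref{t1} is proved in Section~\ref{adm} and Theorem~\ref{t2} in Section~\ref{irr}. Section~\ref{exa} contains examples, among them an eight-component system with an elliptic spectral curve.

\section{(3+1)-dimensional integrable systems of arbitrary genus}\label{mr}

Let $C$ be a compact connected Riemann surface of genus $q$, and let $p$ be a meromorphic function of degree $d$ on $C$ with simple poles. Denote by $L$ the space of meromorphic functions whose only singularities are at most simple poles at the poles of $p$. At a point $P$ with finite $c_P=p(P)$ and ramification index $a_P$ we use a local parameter $s$ such that $p-c_P=s^{a_P}$.

Fix a finite set $\Sigma$ of such points, and suppose that the ramification points $R_1,\dots,R_r$ outside $\Sigma$ are simple. Put $\lambda_j=p(R_j)$. By the Riemann--Hurwitz formula,
\begin{equation}\label{rh}
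r=2d+2q-2-\kappa,\qquad \kappa=\sum_{P\in\Sigma}(a_P-1).
\end{equation}
Let $L(R)\supset L$ be the space in which simple poles at the $R_j$ are also allowed. If $h$ has at most a simple pole at $R_j$, let $\rho_j(h)$ be the value of $2sh$ at $R_j$.

Suppose that the covering and two functions $f,g\in L$ depend holomorphically on $\bu$. Put
\[
\alpha_j=\rho_j(f_p),\qquad \beta_j=\rho_j(g_p),\qquad \varphi_j=\beta_jf_p-\alpha_jg_p ,
\]
so that $\varphi_j$ is regular at $R_j$. Differentiating $f=f(R_j)+\alpha_js+\cdots$ at fixed $p$, and likewise $g$, we get
\begin{equation}\label{rho}
\rho_j(f_v)=-\alpha_j\,d\lambda_j(v),\qquad \rho_j(g_v)=-\beta_j\,d\lambda_j(v).
\end{equation}
Hence the double poles at $R_j$ cancel in (\ref{symb}). The functions $f_p,g_p,\hat f,\hat g$ are regular at the poles of $p$. Therefore
\begin{equation}\label{inLR}
\sigma(\xi,v)\in L(R)\quad\mbox{whenever $\sigma(\xi,v)$ is regular on $\Sigma$.}
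\end{equation}

Let $\OO_\Sigma=\bigoplus_{P\in\Sigma}\CC[[s]]$. A function regular on $\Sigma$ gives an element of $\OO_\Sigma$ through its Taylor expansions, and we denote this element by the same letter. Call a subspace $M\subset\OO_\Sigma$ {\em open} if it contains all elements vanishing to sufficiently high order on $\Sigma$. For an open $M$ put
\[
\St(M)=\{h\in\OO_\Sigma:\ h_pM\subset M,\ \hat hM\subset M\}.
\]
If $h\in\St(M)$, then $h_p$ has no poles, because all its powers preserve $M$.

Now choose an open subspace $M$ and elements $F,G\in\OO_\Sigma$ such that
\begin{enumerate}
\item[(H1)] $M$ has codimension $d-q+1$ and contains the expansion of no nonzero element of $L$;
\item[(H2)] $M\subset\St(M)$ and $F,G\in\St(M)$.
\end{enumerate}
The Riemann--Roch theorem gives $\dim L\ge d-q+1$, so (H1) implies $\OO_\Sigma=M\oplus L$.

Deform the covering by moving $\lambda_1,\dots,\lambda_r$ independently, that is, by regluing small discs around the $R_j$. Keep $c_P$, $M$, $F$ and $G$ fixed. By semicontinuity $\dim L$ stays equal to $d-q+1$, and the decomposition $\OO_\Sigma=M\oplus L$ persists. Thus there are unique $f,g\in L$ with
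\[
f\equiv F,\qquad g\equiv G\pmod M,
\]
and they depend holomorphically on $\bu=(\lambda_1,\dots,\lambda_r)^{\mathrm T}$. We call $(f,g)$ a {\em Hurwitz pair} if, in addition,
\begin{enumerate}
\item[(H3)] $r\ge2$, all $\alpha_j$ are nonzero, and the ratios $\beta_j/\alpha_j$ are pairwise distinct.
\end{enumerate}
The simplest way to satisfy (H2) is to take $M=\bigoplus_P s^{k_P}\CC[[s]]$ with $k_P\ge a_P$, and any $F,G$ with regular $F_p,G_p$. The spectral curves then pass through fixed points of $\PP^3$ with prescribed jets.

We write $\p_j$ for $\p/\p\lambda_j$.

\begin{pro}\label{hur}
A Hurwitz pair is admissible and nondegenerate, with $N=r$ and irreducible $\Delta$. Its spectral curve has degree $d$ and normalization $C$. The associated integrable system is
\begin{equation}\label{sys}
\alpha_i(\lambda_i)_t-\beta_i(\lambda_i)_y+\bigl(\beta_if(R_i)-\alpha_ig(R_i)\bigr)(\lambda_i)_z
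+\sum_{j=1}^N K_{ij}\bigl((\lambda_j)_x-\lambda_i(\lambda_j)_z\bigr)=0,
\end{equation}
where $i=1,\dots,N$ and, with $S_j=-\p_jf/\alpha_j$,
\[
K_{ii}=\varphi_i(R_i),\qquad K_{ij}=(\alpha_i\beta_j-\alpha_j\beta_i)S_j(R_i)\quad(j\ne i).
\]
\end{pro}
\begin{proof}
As $F$, $G$, $M$ and the $c_P$ are constant, $f_v$ and $g_v$ lie in $M$. By (H2) we have $f,g\in\St(M)$, so $\sigma(\xi,v)\in M$. Together with (\ref{inLR}) this gives $V\subset L(R)\cap M$.

By (H1), the map $(\rho_1,\dots,\rho_r)$ is injective on $L(R)\cap M$. By (\ref{rho}), $\rho_i(S_j)=\delta_{ij}$. Hence the $S_j$ form a basis of $V=L(R)\cap M$, and $\sigma(dt,\cdot):v\mapsto f_v$ is bijective. So the pair is admissible. Formula (\ref{rho}) also gives $\p_jg=-\beta_jS_j$, and (\ref{zcr}) becomes
\[
\sum_jS_j\Bigl(\alpha_j(\lambda_j)_t-\beta_j(\lambda_j)_y+(\beta_jf-\alpha_jg)(\lambda_j)_z+\varphi_j\bigl((\lambda_j)_x-p(\lambda_j)_z\bigr)\Bigr)=0 .
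\]
Applying $\rho_i$ yields (\ref{sys}).

A linear relation among $1,p,f,g$ would make all the vectors $(\alpha_j,\beta_j)$ proportional, contrary to (H3). So the pair is nondegenerate.

The function $f_p$ has exactly $r$ poles, all simple, and $g_p/f_p$ separates them. Hence $\CC(f_p,g_p)$ is the function field of $C$, and it has degree $r$ over $\CC(f_p)$. In particular, $C$ maps birationally onto the spectral curve, which thus has degree $d$.

Finally, consider
\begin{equation}\label{Phi}
\Phi(\mu,\nu)=\Delta(1,\mu,0,\nu)/\Delta(dt).
\end{equation}
This polynomial is monic of degree $r$ in $\nu$, and $\Phi(f_p,g_p)=0$ by (\ref{key}). It is therefore the minimal polynomial of $g_p$ over $\CC(f_p)$. Since $\Delta(dt)\neq0$, a factorization of $\Delta$ would split $\Phi$ into factors of positive degree in $\nu$. So $\Delta$ is irreducible.
\end{proof}

If the conditions on $\Sigma$ are dropped, the construction acquires arbitrary functions.

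\begin{pro}\label{flex}
Let $\Sigma$ be empty and $\dim L=n=d-q+1$. Let $E_1,\dots,E_n$ be a basis of $L$ holomorphic in $\lambda=(\lambda_1,\dots,\lambda_r)$, and put $\bu=(\lambda,b)$ with $b\in\CC^n$. For arbitrary functions $G_k(\lambda,b)$ the pair
\[
f=\sum_{k=1}^nb_kE_k,\qquad g=\sum_{k=1}^nG_k(\lambda,b)E_k
\]
is admissible wherever all $\alpha_j$ are nonzero. For constant $\lambda$ and $b=b(y,t)$, equation (\ref{zcr}) reduces to the conservation laws $(b_k)_t=(G_k)_y$, $k=1,\dots,n$.
\end{pro}
\begin{proof}
By (\ref{inLR}), $V\subset L(R)$, and $\dim L(R)\le r+n=N$. The derivatives $f_{b_k}$ form a basis of $L$, and by (\ref{rho}) the $\p_jf$ are linearly independent modulo $L$. So $v\mapsto f_v$ is a bijection onto $V=L(R)$. The last claim is the equation $f_t=g_y$ written in the basis $E_k$.
\end{proof}

Here any $n\ge4$ can be obtained with $q=0$. Adding suitable constants to the $G_k$ then makes the pair nondegenerate without changing the conservation laws.

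\section{Admissible contact Lax pairs}\label{adm}

A choice of linear coordinates $x,y,z,t$ will be called a {\em frame}. With $\gamma=(p,f,1,g)$ we have $\sigma(\xi,v)=\pm\det(\gamma,\gamma_p,\gamma_v,\xi)$. A change of frame transforms $\gamma$ and $\xi$ linearly, and rescales and reparametrizes $\gamma$. So it multiplies all $\sigma(\xi,v)$ by one common function of $p$ and $\bu$. In particular, admissibility and the irreducibility of $\Delta$ do not depend on the frame.

\begin{pro}\label{alg}
Let $(f,g)$ be admissible. If the pair is degenerate, then $\Delta$ has a linear factor. If it is nondegenerate, then $f$ and $g$ are algebraic over $\mathbb K(p)$, where $\mathbb K$ is the field of meromorphic functions of $\bu$.
\end{pro}
\begin{proof}
If $\Gamma_{\bu}$ is a line, the two brackets in (\ref{symb}) do not depend on $p$. Then $\Delta$ is a binary form in these brackets, and it splits into linear factors. If $\Gamma_{\bu}$ is planar but not a line, its tangent lines fill an open part of the plane, and (\ref{key}) gives a linear factor.

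Let the pair be nondegenerate, and choose a frame with $\Delta(dt)\ne0$. Nondegeneracy means that $f_{pp}\not\equiv0$ and that $\tau=g_{pp}/f_{pp}$ depends on $p$. By (\ref{key}) we have two nontrivial polynomial relations over $\mathbb K$,
\[
\Delta(1,f_p,0,g_p)=0,\qquad \Delta(0,\hat f,1,\hat g)=0 .
\]
If functions $h,k$ are algebraically dependent over $\mathbb K$ and $h_p\not\equiv0$, then $k_p/h_p\in\mathbb K(h,k)$, as one sees by differentiating an irreducible relation. Since $\hat h_p=-ph_{pp}$, it follows that $\tau$ belongs to both $\mathbb K(f_p,g_p)$ and $\mathbb K(\hat f,\hat g)$.

These two fields have transcendence degree one, so both are algebraic over $\mathbb K(\tau)$. Then $f_p$ and $\hat f$ are algebraically dependent, and $p=-\hat f_p/f_{pp}\in\mathbb K(f_p,\hat f)$. Thus $p$, $f=\hat f+pf_p$ and $g=\hat g+pg_p$ are all algebraic over $\mathbb K(\tau)$, which proves the claim.
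\end{proof}

Let $(f,g)$ now be nondegenerate and admissible. Write $\Gamma=\Gamma_{\bu}$ for the complete algebraic curve and $C$ for its normalization. By Proposition~\ref{alg}, near a general $\bu$ these curves form an equisingular holomorphic family, which can be normalized simultaneously.

For $P\in C$ let $a_P$ be the multiplicity of the corresponding branch of $\Gamma$, and $\ell_P$ its tangent line. Call $P$ {\em stationary} if $a_P\ge2$. Call it a {\em base point} if its image lies on all the curves $\Gamma_{\bu}$. There are finitely many points of either kind.

The lines $\ell_P$ sweep out an irreducible surface $X$, which is not a plane. By (\ref{key}), the equation of $X$ divides $\Delta$. Hence
\begin{equation}\label{Nr}
N\ge\deg X\ge2,\qquad\mbox{and $\Delta$ is irreducible if and only if $N=\deg X$.}
\end{equation}

We need two classical facts on irreducible nonplanar curves. First, a general point of $X$ lies on only one $\ell_P$. Indeed, the tangent plane of $X$ there is the osculating plane at $P$, which determines $P$ by biduality. Second, the monodromy group of the $d$ points cut out by a general pencil of planes is the full symmetric group. For the family of all planes this is proved in \cite[Chapter III, \S1]{acgh}, and a general pencil has the same monodromy group by Zariski's theorem \cite[Theorem 3.22]{vo}.

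\begin{pro}\label{gen}
A general frame has the following properties.
\begin{enumerate}
\item[(a)] $\Delta(dt)\ne0$. The function $p$ has degree $d$ and simple poles, and $f,g\in L$. At a stationary or base point $P$ it is finite and has ramification index $a_P$. Its other ramification points $R_1,\dots,R_r$ are simple.
\item[(b)] $r=\deg X$, condition (H3) holds, and all $d\lambda_j$ are nonzero.
\item[(c)] The monodromy group of $p$ is the full symmetric group, and no fibre of $p$ consists of base points only.
\item[(d)] The values of $(f_p,g_p)$ at the poles of $p$ differ from each other and from its values at the base points. At each pole $P$ the function $f_p-f_p(P)$ has a zero of order exactly two, and $p^{-1}V$ contains elements of orders $0$ and $1$.
\end{enumerate}
\end{pro}
\begin{proof}
The function $p=\xi_x/\xi_z$ is the projection from the line $\Lambda=\{\xi_x=\xi_z=0\}$. Let $I$ be the variety of pairs consisting of a frame and a point $P\in C$ such that $\ell_P$ meets $\Lambda$. It is fibred over $C$ with irreducible fibres, so it is irreducible, and its dimension is that of the variety of frames. Thus a general frame avoids the image of any proper closed subset of $I$.

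(a) A general $\Lambda$ misses $\Gamma$ and the tangent lines at stationary points, base points and inflection points. Any other point $P$ is a ramification point exactly when $\ell_P$ meets $\Lambda$. It is a simple one unless $\Lambda$ lies in the osculating plane at $P$, which is a proper closed condition on $I$.

(b) The line $\ell_{R_j}$ meets $\Lambda$ at $(\xi_y:\xi_t)=(\alpha_j:\beta_j)$. These are the points of $X\cap\Lambda$, and they are general points of $X$. So they are distinct, their number is $\deg X$, and none of them is $dt$. Next, $d\lambda_j(v)=0$ means that $\gamma_v$, taken modulo the tangent line, lies at $R_j$ in the plane spanned by $\ell_{R_j}$ and $\Lambda$. For a fixed $v\neq0$ this is a proper closed condition on $I$, because $(f_v,g_v)\not\equiv0$.

(c) The first claim was recalled above. A general $\Lambda$ misses the lines joining distinct images of base points. So a fibre made of base points would lie over a single point of $\Gamma$, of multiplicity $\sum a_P=d$. An irreducible curve of degree $d>1$ has no such point.

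(d) The values $(f_p,g_p)(P)$ are the coordinates of $\ell_P\cap\{\xi_z=0\}$. For a pole $P$ this is the image of $P$ itself. The poles are general points of $\Gamma$, which gives the first claim. Near a pole write $f/p=\eta(s)$ with $s=1/p$. Then $f_p=\eta-s\eta'$, and $\eta''(0)\ne0$ unless $dt$ lies in the osculating plane. Finally, at a general point $(f_v/p,g_v/p)\ne0$ for some $v$. The ratio of two fixed independent elements of $V$ does not depend on the frame and has nonzero differential at a general point. This gives elements of orders $0$ and $1$.
\end{proof}

In a general frame the notation of Section~\ref{mr} applies, with $\kappa=\sum(a_P-1)$ summed over the stationary points. We shall use Serre duality in the following form.
\begin{enumerate}
\item[(SD)] Prescribe principal parts of a differential at finitely many points which are not poles of $p$. There is a differential with these principal parts, holomorphic elsewhere and vanishing at the poles of $p$, if and only if their residue pairing with every element of $L$ is zero.
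\end{enumerate}

\begin{pro}\label{bound}
In a general frame $V\subset L(R)$, and $\rho_1,\dots,\rho_r$ are linearly independent on $V$. Moreover,
\[
\dim L=d-q+1,\qquad \kappa\le d-q-3 .
\]
\end{pro}
\begin{proof}
Since $\Delta(dt)\neq0$, the map $v\mapsto f_v$ is a bijection onto $V$. At a stationary point $P$ we have $f=f(P)+O(s^{a_P})$ for all $\bu$. So $f_p$ is regular there, and
\begin{equation}\label{stat}
f_v=\bigl(f(P)\bigr)_v-(c_P)_v\,f_p+O(s^{a_P}).
\end{equation}
The same holds for $g$. In particular, $V\subset L(R)$.

Define an operator $B$ on $V$ by $Bf_v=g_v$. By (\ref{rho}) and Proposition~\ref{gen}(b), the $\rho_j$ are nonzero eigenvectors of the transpose $B^*$, with distinct eigenvalues $\beta_j/\alpha_j$. Hence they are linearly independent.

Let $\Omega$ be the space of differentials which vanish at the poles of $p$, have poles of order at most $a_P$ and zero residues at the stationary points, and are holomorphic elsewhere. We claim that $\Omega=0$.

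Suppose $0\ne\omega\in\Omega$. Under a change of frame, multiplication by $\xi_z^{\mathrm{new}}/\xi_z$ identifies the two spaces $\Omega$. So we may regard $\omega$ as given in all frames, and in a general frame it does not vanish at any $R_j$. For a stationary point $P$ put
\[
\theta_P(h)=\Res_P(h\omega),\qquad A_P=\Res_P(f_p\omega),\qquad B_P=\Res_P(g_p\omega).
\]
By (\ref{stat}), $\theta_P(f_v)=-(c_P)_vA_P$ and $\theta_P(g_v)=-(c_P)_vB_P$. Thus either $\theta_P$ vanishes on $V$, or $A_P\ne0$ and $\theta_P$ is an eigenvector of $B^*$ with eigenvalue $B_P/A_P$.

The residue theorem for $h\omega$, $h\in V$, gives a relation
\[
\sum_j\omega_j\rho_j+\sum_P\theta_P=0\quad\mbox{on $V$},\qquad\mbox{with all }\omega_j\ne0 .
\]
Eigenvectors with different eigenvalues are independent, so each $\beta_j/\alpha_j$ equals some $B_P/A_P$.

Now $\beta_j/\alpha_j$ is the value at $R_j$ of a rational function on the variety $I$, while each $B_P/A_P$ is a rational function of the frame alone. Since $I$ is irreducible, one and the same $P$ serves on all of $I$. Then the $r\ge2$ ratios $\beta_j/\alpha_j$ coincide, contrary to Proposition~\ref{gen}(b). This proves the claim.

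As $\Omega=0$, the Riemann--Roch theorem gives $\dim L=d-q+1$. Consider the map $L\to\CC^\kappa$ which takes the coefficients of $s,\dots,s^{a_P-1}$ at all stationary points. By (SD), a nonzero functional annihilating its image would give a nonzero element of $\Omega$. So this map is onto. Its kernel contains $1,p,f,g$, whence $d-q+1-\kappa\ge4$.
\end{proof}

We next show that Hurwitz pairs exist in abundance.

\begin{pro}\label{exist}
Let $\Gamma\subset\PP^3$ be an irreducible nonplanar curve of degree $d$, with normalization $C$ of genus $q$. Let $D=\sum k_PP$ be an effective divisor of degree $d-q+1$ on $C$. Suppose that $H^0(C,\OO(1)(-D))=0$ and that $k_P\ge a_P$ at all stationary points. Then, in a general frame, $\Gamma$ is a spectral curve of a Hurwitz pair with $M=\bigoplus s^{k_P}\CC[[s]]$.

For all $q\ge0$ and $d\ge q+3$ there exist such $\Gamma$ and $D$ with $\kappa=d-q-3$.
\end{pro}
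\begin{proof}
Let $\Sigma$ be the support of $D$, and let $F,G$ be the expansions of $\xi_y/\xi_z$ and $\xi_t/\xi_z$. The claims of Proposition~\ref{gen}(a,b) on the ramification of $p$ and on (H3) involve only the curve. So they hold here, with $\Sigma$ in place of the base points. Condition (H1) is the hypothesis on $D$. Condition (H2) holds because $M$ is an ideal and $h_p$ is regular for all $h\in M+\CC F+\CC G$.

For the second claim take any $C$ of genus $q$ and a nonspecial very ample divisor $E$ of degree $q+3$. For $q\le1$ any divisor of this degree will do, and for $q\ge2$ one exists by Halphen's theorem \cite[Proposition IV.6.1]{ha}. Fix $P\in C$ and put $m=d-q-3$. Map $C$ to $\PP^3$ by the three-dimensional subspace $H^0(E-P)\subset H^0(E+mP)$ and one general element $w\in H^0(E+mP)$.

As $E$ is very ample, the base divisor of this subspace is exactly $(m+1)P$. Since $h^0(E+kP)=4+k$ for $k\ge-1$, the section $w$ does not vanish at $P$. So the four sections have no common zeros, and the map has multiplicity $m+1$ at $P$.

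On $C\setminus\{P\}$ the space $H^0(E)\subset H^0(E+mP)$ separates points and tangent vectors. Hence a general $w$ separates a general fibre of the finite map defined by $H^0(E-P)$. It also makes our map an immersion at the finitely many points of $C\setminus\{P\}$ where that finite map is not one. Thus our map is birational onto a nonplanar curve of degree $d$ with $\kappa=m$.

Take $D=(m+1)P+Q_1+Q_2+Q_3$ with general $Q_i$. Then $\deg D=d-q+1$, and $H^0(E+mP-D)=H^0(E-P-Q_1-Q_2-Q_3)=0$.
\end{proof}

Theorem~\ref{t1} now follows. Algebraicity is Proposition~\ref{alg}. Proposition~\ref{bound} gives $d\ge q+3$, and together with (\ref{rh}), (\ref{Nr}) and Proposition~\ref{gen}(b) it gives
\[
N\ge r=2d+2q-2-\kappa\ge d+3q+1 .
\]
Equality is attained by Propositions~\ref{hur} and~\ref{exist}.

We also obtain a converse to Proposition~\ref{flex}. Up to equivalence, every nondegenerate admissible pair without stationary points is the restriction of a pair from Proposition~\ref{flex} to a submanifold of the space of dependent variables. Indeed, in a general frame $\dim L=d-q+1$, and the map $\bu\mapsto(\lambda,b)$ is an immersion because $v\mapsto f_v$ is injective. So the coefficients of $g$ extend locally to functions $G_k(\lambda,b)$.

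\section{Irreducible contact Lax pairs}\label{irr}

Let $(f,g)$ be a nondegenerate admissible pair with $N=r$. Our aim is to recover the subspace $M$. We use a frame such that Proposition~\ref{gen} holds both for it and for the frame with $x$ and $z$ interchanged.

By Proposition~\ref{bound} and (\ref{rho}), we can take $\lambda_1,\dots,\lambda_r$ as dependent variables, and $V$ has a basis $S_1,\dots,S_r$ with $\rho_i(S_j)=\delta_{ij}$. Again by (\ref{rho}),
\begin{equation}\label{fj}
\p_jf=-\alpha_jS_j,\qquad \p_jg=-\beta_jS_j .
\end{equation}
Equality of mixed derivatives shows that $\alpha_j\p_iS_j-\alpha_i\p_jS_i$ and $\beta_j\p_iS_j-\beta_i\p_jS_i$ lie in $V$. Here $\alpha_i\beta_j\ne\alpha_j\beta_i$ for $i\ne j$. We also have $\sigma(dx,\p_j)=-\varphi_jS_j$. Hence
\begin{equation}\label{close}
\p_iS_j\in V\quad(i\ne j),\qquad\qquad \varphi_jS_j\in V .
\end{equation}

Let $A\supset L(R)$ be the space in which poles of any order are allowed at the $R_j$. Put
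\[
W=\CC[f_p]\,V\subset A .
\]

\begin{pro}\label{W}
We have $A=W\oplus L$ and $g_pW\subset W$. The elements of $W$ regular at $R_i$ are the linear combinations of $\varphi_i^kS_j$ with $k\ge0$, $j\ne i$. There is a finite set $Z\subset C\setminus\{R_1,\dots,R_r\}$, holomorphic in $\bu$, such that $W$ contains all elements of $A$ vanishing to sufficiently high order on $Z$.
\end{pro}
\begin{proof}
The function $f_p^kS_j$ has a pole of order $k+1$ at $R_j$ and poles of order at most $k$ at the other $R_i$. So the polar parts of these functions form a basis of all polar parts at $R_1,\dots,R_r$. This gives $A=W\oplus L$.

By (\ref{close}), $g_pS_j\in f_pV+V$, so $g_pW\subset W$.

The function $\varphi_i$ is regular at $R_i$ and has a simple pole at every other $R_j$. So the elements $\varphi_i^kS_j\in W$, $j\neq i$, are regular at $R_i$, and their polar parts form a basis of all polar parts at the remaining $R_j$. An element of $W$ is determined by its polar parts, which proves the second claim.

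As in the proof of Proposition~\ref{hur}, $g_p$ generates the function field of $C$ over $\CC(f_p)$, with minimal polynomial (\ref{Phi}). The ring $\mathcal R$ of meromorphic functions regular away from the $R_j$ is the integral closure of $\CC[f_p]$. By Euler's classical lemma, $\Phi_\nu(f_p,g_p)\mathcal R\subset\CC[f_p,g_p]$. Hence $W\supset\Phi_\nu(f_p,g_p)S_1\mathcal R$. We can take for $Z$ the poles of $p$ and the zeros of $\Phi_\nu(f_p,g_p)S_1$ other than the $R_j$.
\end{proof}

Enlarge $Z$ so that it contains all stationary points and base points. Below, $\p_iW\subset W$ means that $\p_i$ preserves holomorphic families of elements of $W$.

\begin{pro}\label{inv}
We have $\p_iW\subset W$ for all $i$, and $h_pW\subset W$ for all $h\in W$.
\end{pro}
\begin{proof}
Let $\mathcal D$ be one of the derivations $\p_i$ and $S_i\p_p$. To prove $\mathcal DW\subset W$ it suffices to check that
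\begin{equation}\label{red}
\mathcal D(\varphi_i^kS_j)\in W\qquad(k\ge0,\ j\ne i).
\end{equation}
Indeed, let $h\in W$. Since $r\ge2$, the Riemann--Roch theorem provides $h''\in A$, holomorphic in $\bu$, which has the same polar part at $R_i$ as $h$ and vanishes to any prescribed order on $Z$. The operator $\mathcal D$ lowers the order at $P\in Z$ by at most $a_P$. So, if the prescribed order is large, both $h''$ and $\mathcal Dh''$ lie in $W$. By Proposition~\ref{W}, $h-h''$ is a combination of the $\varphi_i^kS_j$, and its coefficients are holomorphic in $\bu$.

Take $\mathcal D=\p_i$. By (\ref{fj}), $\beta_i\p_if-\alpha_i\p_ig=0$, and therefore
\[
\p_i\varphi_i=(\p_i\beta_i)f_p-(\p_i\alpha_i)g_p .
\]
Multiplication by this function preserves $W$, and $\p_iS_j\in V$. So (\ref{red}) holds, and $\p_iW\subset W$.

For $w\in W$ we now get $\alpha_i(S_i)_p\,w=f_p\p_iw-\p_i(f_pw)\in W$. Thus
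\begin{equation}\label{Vp}
h_pW\subset W\quad\mbox{for all }h\in V.
\end{equation}

Take $\mathcal D=S_i\p_p$. Then $\mathcal DS_j=(S_j)_pS_i\in W$ by (\ref{Vp}). Multiplication by
\[
\mathcal D\varphi_i=(\varphi_iS_i)_p-\varphi_i(S_i)_p
\]
preserves $W$ by (\ref{close}) and (\ref{Vp}). So (\ref{red}) holds again, and $h_pS_i\in W$ for all $h\in W$ and all $i$. The $S_i$ generate $W$ over $\CC[f_p]$, whence $h_pW\subset W$.
\end{proof}

From now on $\Sigma$ denotes the set of base points. The values $c_P$, $P\in\Sigma$, do not depend on $\bu$.

\begin{pro}\label{loc}
Every stationary point is a base point. There is an open subspace $M\subset\OO_\Sigma$, independent of $\bu$, such that $W$ consists of the elements of $A$ with expansion in $M$. Moreover, $\OO_\Sigma=M\oplus L$, and $h_pM\subset M$ for all $h\in M+\CC f+\CC g$.
\end{pro}
\begin{proof}
Define $\OO_Z$ like $\OO_\Sigma$, with the summand $p\,\CC[[1/p]]$ at each pole of $p$. Elements of $A$ realize all finite jets on $Z$. So, by Proposition~\ref{W}, $W$ is the preimage of a unique open subspace $M_Z\subset\OO_Z$, and each element of $M_Z$ agrees to any given order with an element of $W$. The stability properties of $W$ from Propositions~\ref{W} and~\ref{inv} therefore pass to $M_Z$.

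Let $P\in Z$ be neither a pole of $p$ nor a base point. Its image $(c_P,f(P),g(P))$ is not constant in $\bu$. Formula (\ref{stat}) also holds for $a_P=1$, and with (\ref{fj}) it shows that $\p_ic_P\ne0$ or $S_i(P)\ne0$ for some $i$.

Let $m\ge0$ be minimal such that $M_Z$ contains the subspace $s^m\CC[[s]]$ of the summand at $P$. Near a general $\bu$ this number is constant. For $h$ in this subspace with coefficients independent of $\bu$, Proposition~\ref{inv} gives
\[
\p_ih=-(\p_ic_P)h_p\in M_Z,\qquad S_ih_p\in M_Z .
\]
The series $h_p$ fill the space $s^{\max(m,1)-a_P}\CC[[s]]$, and one of the factors $\p_ic_P$, $S_i$ is a unit. So $M_Z$ contains this space. Then $\max(m,1)-a_P\ge m$, which forces $m=0$ and $a_P=1$. Thus $P$ is not stationary, and $M_Z$ contains the whole summand at $P$. We remove all such points from $Z$.

Only base points and poles of $p$ remain. Let $P$ be a pole. By Proposition~\ref{gen}(d), some polynomial in $f_p,g_p$ equals $1$ at $P$ and $0$ at the other points of $Z$, to any given order. Since $M_Z$ is an open $\CC[f_p,g_p]$-module, it contains its own projection to the summand at $P$. After division by $p$, this projection has elements of orders $0$ and $1$. It is stable under $f_p-f_p(P)$, which has order $2$. So it has elements of all orders and, being open, is the whole summand. The poles can thus be removed too, and we obtain $M\subset\OO_\Sigma$.

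As the $c_P$ are constant on $\Sigma$, the operators $\p_i$ act on $\OO_\Sigma$ by differentiating the coefficients. Modulo terms of high order, $M$ is a subbundle of a trivial bundle preserved by all $\p_i$. Hence it is constant. The remaining claims are inherited from $W$.
\end{proof}

\begin{pro}\label{hat}
We also have $\hat hM\subset M$ for all $h\in M+\CC f+\CC g$.
\end{pro}
\begin{proof}
Interchanging $x$ and $z$ replaces $p,f,g,V$ by $1/p,f/p,g/p,p^{-1}V$. The derivative of $h/p$ with respect to $1/p$ is $\hat h$. Apply Propositions~\ref{W}--\ref{loc} in the new frame and multiply by $p$. We find that $W'=\CC[\hat f]V$ is preserved by the $\p_i$ and is the preimage in $A$ of an open subspace $M'\subset\OO_\Sigma$. This subspace is complementary to $L$, and $\hat hM'\subset M'$ for $h\in M'+\CC f+\CC g$. It suffices to prove $M\subset M'$, since the two have the same codimension.

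Let $\delta'$ be a linear functional on $\OO_\Sigma$ vanishing on $M'$. Let $\delta$ be the functional which vanishes on $M$ and agrees with $\delta'$ on $L$. By (SD) there is a differential $\omega$, holomorphic outside $\Sigma$ and vanishing at the poles of $p$, whose residue pairing on $\Sigma$ is $\delta'-\delta$. For $h\in A$ we then have
\[
(\delta'-\delta)(h)=\sum_{P\in\Sigma}\Res_P(h\omega)=-\sum_j\Res_{R_j}(h\omega).
\]

The left-hand side vanishes for $h=\p_1^kS_1$, because these functions lie in $W\cap W'$. They are regular at $R_j$ for $j\ne1$. At $R_1$ we have $\p_1s^l=-\frac l2s^{l-2}$, so the polar part of $\p_1^kS_1$ is odd in $s$ and has order $2k+1$. Hence $\Res_{R_1}(s^{-2k-1}\omega)=0$ for all $k\ge0$. This means that $w=\omega/dp$ is an even function of $s$ at $R_1$.

Thus two of the $d$ branches of $w$ over the $p$-sphere coincide. The monodromy group is doubly transitive, so all of them coincide, and $w$ is a rational function of $p$. It vanishes at infinity. If $w\ne0$, it has a finite pole $c$, and then $\omega$ has a pole at every point of the fibre $p^{-1}(c)$. This fibre would lie in $\Sigma$, contrary to Proposition~\ref{gen}(c). So $\omega=0$, and $\delta'=\delta$ vanishes on $M$.
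\end{proof}

We can now prove Theorem~\ref{t2}. For $N\ge2$ an irreducible $\Delta$ has no linear factor, so (i) and (ii) are equivalent by Proposition~\ref{alg} and (\ref{Nr}). By Proposition~\ref{hur}, (iii) implies (i).

Assume (ii). By Proposition~\ref{loc}, the ramification points outside $\Sigma$ are the $R_j$, so the coverings form the family obtained by moving the $\lambda_j$ with the $c_P$ fixed. Since $\p_jf$ and $\p_jg$ lie in $V\subset M$, the functions $f$ and $g$ are congruent modulo $M$ to constant elements $F$ and $G$. Condition (H1) follows from Propositions~\ref{bound} and~\ref{loc}, condition (H2) from Propositions~\ref{loc} and~\ref{hat}, and (H3) from Proposition~\ref{gen}(b). So (iii) holds, and Theorem~\ref{t2} is proved.

For the smallest number of components allowed by the genus, irreducibility is automatic and the classification is especially simple.

\begin{cor}\label{min}
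A nondegenerate admissible pair of genus $q$ has $N=4q+4$ if and only if it is equivalent to a pair from Proposition~\ref{exist} with $d=q+3$. The divisor $D$ is then embedded as a fixed subscheme of length four spanning $\PP^3$. Up to a change of frame there are five such subschemes, one for each partition of $4$.

In particular, the nondegenerate admissible pairs with four components are the families of twisted cubics through one of these five subschemes.
\end{cor}
\begin{proof}
Let $N=4q+4$. The inequalities in the proof of Theorem~\ref{t1} force $d=q+3$, $\kappa=0$ and $N=r$. So we have a Hurwitz pair, and $L$ is spanned by $1,p,f,g$. These four functions lie in $\St(M)$, whence $\St(M)=\OO_\Sigma$. Thus $M$ is the ideal of a divisor $D$ of degree four.

By (H1), the elements $1,p,F,G$ form a basis of $\OO_\Sigma/M$. So they embed $D$ as a subscheme spanning $\PP^3$, and its projective class depends only on the algebra $\OO_\Sigma/M=\bigoplus\CC[s]/(s^{k_P})$.

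Conversely, for $d=q+3$ Proposition~\ref{bound} gives $\kappa=0$, and then $N=r=4q+4$. Finally, $N=4$ forces $q=0$ by Theorem~\ref{t1}.
\end{proof}

Admissibility in (2+1) dimensions, that is, for the Lax pair $\psi_y=f(\psi_x,\bu)$, $\psi_t=g(\psi_x,\bu)$, is defined as in Section~\ref{intro} using only covectors with $\xi_z=0$.

\begin{cor}\label{surv}
Let $N\ge2$, and let $(f,g)$ be admissible in (2+1) dimensions with irreducible characteristic determinant. Then $(f,g)$ is admissible in (3+1) dimensions if and only if it is equivalent to a Hurwitz pair.
\end{cor}
\begin{proof}
If the pair is admissible in both senses, its (2+1)-dimensional determinant is the restriction of $\Delta$ to $\xi_z=0$. So $\Delta$ is irreducible, and Theorem~\ref{t2} applies. The converse is Proposition~\ref{hur}.
\end{proof}

In (2+1) dimensions there are many transcendental Lax pairs, cf.\ e.g.\ \cite{os}. By Theorem~\ref{t1}, none of the nondegenerate ones is admissible in (3+1) dimensions, whether or not its determinant is irreducible.

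\section{Explicit examples}\label{exa}

We first locate the families of \cite{s18}. For the polynomial pairs of degrees $m+1\ne n+1$ we have $d=\max(m,n)+1$ and $\kappa=|m-n|-1$, so $r=m+n+1=N$. For the rational pairs with $m$ and $n$ simple poles we have $d=m+n+1$ and $\kappa=0$, so $r=2(m+n)=N$. By Theorem~\ref{t2}, both are equivalent to Hurwitz pairs of genus zero. The seven-component pair of \cite{salg} has a rational quartic as its spectral curve, so $r\le6$ and its determinant is reducible.

\subsection*{\em Example 1}
Let $N=8$ and consider the Lax pair
\begin{equation}\label{ell}
\begin{array}{l}
\psi_x\psi_y=u_1\psi_x\psi_z+u_2\psi_x\psi_t+u_3\psi_y\psi_z+u_4\psi_y\psi_t,\\[2mm]
\psi_z\psi_t=u_5\psi_x\psi_z+u_6\psi_x\psi_t+u_7\psi_y\psi_z+u_8\psi_y\psi_t .
\end{array}
\end{equation}
Solving for $\psi_y$ and $\psi_t$ brings it to the form (\ref{lax}). The $u_A$ are local coordinates on the space of pencils of quadrics through the four coordinate points of $\PP^3$. So the spectral curve is a general elliptic quartic through these points.

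Such a quartic is embedded by a complete linear system, and the four points are not coplanar. Thus Proposition~\ref{exist} applies with $D$ their sum. It gives a family with $r=8$ effective parameters, which must be open in the family (\ref{ell}). Hence (\ref{ell}) is admissible. By Theorem~\ref{t1}, no nondegenerate admissible pair of positive genus has fewer components.

To obtain the system, write (\ref{ell}) as $Q_1(d\psi)=Q_2(d\psi)=0$ with quadratic forms $Q_i(\xi)$. The compatibility condition is
\[
\sum_{k\in\{x,y,z,t\}}\left(\frac{\p Q_1}{\p\xi_k}\,\p_kQ_2-\frac{\p Q_2}{\p\xi_k}\,\p_kQ_1\right)=l_1Q_1+l_2Q_2
\]
for some linear forms $l_1(\xi)$, $l_2(\xi)$, where $\p_k$ acts on the coefficients. Neither side contains a cube $\xi_k^3$, so there are sixteen relations. Eliminating the eight coefficients of $l_1$ and $l_2$ leaves eight equations for $u_1,\dots,u_8$.

\subsection*{\em Example 2}
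The subspace $M$ need not be an ideal. The rational quartic $(1:\zeta:\zeta^3:\zeta^4)$ has an inflection at the point $P_0$ where $\zeta=0$. Choose $P_1,P_2,P_3$ on it so that the four points are not coplanar. In a general frame put
\[
\Sigma=\{P_0,P_1,P_2,P_3\},\qquad M=\bigl(\CC s+s^3\CC[[s]]\bigr)\oplus\bigl(s\,\CC[[s]]\bigr)^{\oplus3},
\]
and let $F,G$ be the expansions of $\xi_y/\xi_z$ and $\xi_t/\xi_z$.

If $h$ has no $s^2$ term at $P_0$, then $h_p$ and $\hat h$ have no linear term there, so $h\in\St(M)$. This gives (H2). The subspace $M$ has codimension five. The elements of $L$ with no $s^2$ term at $P_0$ are the combinations of $1,p,f,g$, and no nonzero one vanishes on all of $\Sigma$. This gives (H1), while (H3) holds in a general frame.

We obtain a six-component integrable system (\ref{sys}). Its spectral curves are rational quartics through four fixed points, with an inflection at the first one. The inflectional tangent is free to move.

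\subsection*{\em Example 3}
Nondegeneracy cannot be dropped from Theorem~\ref{t1}. Let $\bu=(b,c,w)^{\mathrm T}$, let $k$ be an irrational constant, and let $a=a(\bu)$ be any function. For
\[
f=b\,(p-w)^k+c,\qquad g=a,
\]
the coefficients of $(p-w)^k$, $(p-w)^{k-1}$ and $1$ in (\ref{zcr}) give the evolution system
\[
b_t=ab_z+(k-1)ba_z,\qquad w_t=a_x-wa_z+aw_z,\qquad c_t=a_y-ca_z+ac_z .
\]
So this pair is admissible, transcendental in $p$, and has three components. Likewise, $f=\sum_Au_Ae^{Ap}$ and $g=0$ give the system $\bu_t=0$ for any $N$.

Such examples have a simple explanation. For a degenerate pair, (\ref{lax}) implies a linear equation $Y(\psi)=0$, where the vector field $Y$ does not involve the spectral parameter. In coordinates that rectify $Y$ on a given solution, compatibility says only that the remaining equation does not depend on the coordinate along $Y$. By Theorem~\ref{t1}, every admissible pair which is transcendental in $p$ or has $N\le3$ is of this kind.

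\end{document}
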